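\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\deferred}{$\blacklozenge$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\title{No Fixed Architecture Enforces Pareto Optimality\\ under Loss-Based Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent
Reward models for alignment are trained by minimizing a loss on pairwise comparisons. Even if the voters who supply the comparisons are linear, the trained model can violate Pareto optimality (PO) by reversing a comparison on which they all agree. Ge et al.~(2024) showed this for linear rewards. Hollender and Kraiczy (2026) showed it for polynomials and for ReLU networks with one hidden layer and suitably bounded parameters. They conjectured the same for deeper networks and for transformers.

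We prove this conjecture and remove the parameter bounds. Under the same assumptions on the loss, PO fails for every fixed architecture definable in an o-minimal structure, under any constraint on its parameters or none. For the Bradley--Terry loss and a ReLU network of any depth with $P$ parameters, three voters and $O(P)$ candidates in a plane force every near-optimal network to reverse a unanimous comparison. This order is optimal. We also prove an impossibility result for nondecreasing losses that need not be convex.
\par}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A reward model turns many pairwise judgments into one score per response. When the judgments come from several annotators, or from several principles of a constitution \citep{bai2022}, training the model amounts to running an election. A basic test of an election is Pareto optimality (PO): a response that every voter prefers to another should get the higher score.

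With a free reward for each response and complete comparisons, the Bradley--Terry loss passes this test, because its minimizer orders the responses by Borda score \citep{anderson2009,siththaranjan2024}. In practice the rewards come from a parametric class. \citet{ge2024} introduced the \emph{linear social choice} model, in which voters and rewards are linear functions of a fixed embedding, and showed that loss minimization then fails PO. \citet{hk2026} kept the voters linear and enlarged the reward class. They showed that PO fails for polynomials of bounded degree, and for ReLU multilayer perceptrons (MLPs) with one hidden layer of width $w\ge2$ and a suitable finite bound on the parameters. They conjectured that, under the same loss assumptions and suitable parameter bounds, it fails for MLPs of any fixed depth and width and for transformers of fixed architecture.

Their proofs identify the optimal reward near a duplicated candidate, using the algebra of the particular class. We take a different route, which also answers a quantitative question:
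\begin{center}
\itshape How large must a reward model be for loss minimization to respect unanimity on $m$ candidates?
\end{center}

\subsection{Our Contribution}

\begin{enumerate}
\item \textbf{Every fixed architecture fails.} Under the loss assumptions of \citet{hk2026}, PO and Pairwise Majority Consistency (PMC) fail for every definable architecture and every set of admissible parameters (Theorem~\ref{thm:arch}). This includes MLPs of any depth and transformers with a fixed input length, so it proves the conjecture. For ReLU MLPs, three voters suffice for every parameter bound, finite or infinite (Corollary~\ref{cor:nets}). Both statements follow from a result about arbitrary classes of finite VC density (Theorem~\ref{thm:main}).

\item \textbf{The optimal number of candidates.} For the Bradley--Terry, exponential and squared losses, our counterexample for a ReLU MLP with $P$ parameters has $O(P)$ candidates. For one hidden layer of width $w$ this gives $O(w)$ candidates, where the earlier construction used $\Theta(w^3)$. With unbounded parameters, the order is optimal for both one and two hidden layers (Corollary~\ref{cor:tight}).

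\item \textbf{Losses that are not strictly convex.} We obtain counterexamples of linear size for every nondecreasing, lower bounded loss with $\inf\ell<\ell(0)$ (Theorem~\ref{thm:monotone}). Three voters suffice for the hinge loss in dimension two, and for the sigmoid and $0$--$1$ losses in dimension four.
\end{enumerate}
The violations affect all near-optimal rewards, so they do not depend on tie-breaking or on the existence of a minimizer. The symbol \deferred\ indicates that a proof appears in the appendix.

\subsection{Related Work}

The closest works are those of \citet{ge2024} and \citet{hk2026}; \citet{halpern2026} survey the area. From the first we take the use of two groups of voters with almost opposite rankings. From the second we take the idea of computing unrestricted optimal rewards first, and then placing the candidates on level sets of one function in the class. Ge et al.\ also show that the Kemeny rule fails PO when restricted to linear rewards, an antecedent of our result for the $0$--$1$ loss. On the positive side, PO can be recovered by a combinatorial rule \citep{ge2024}, by uniform comparison data for linear rewards \citep{hk2026}, or by adding one slack variable per candidate \citep{nasipuri2026}.

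Our tools come from learning theory and model theory. \citet{sontag1997} showed that analytic models need linearly many parameters to shatter all point sets in general position. We use the linear bound on VC density in o-minimal structures, due to Karpinski and Macintyre, to Wilkie, and to Johnson and Laskowski, in the form stated by \citet{adhms2016}. \citet{kratsios2026} verify that standard architectures are definable in such structures. Lemma~\ref{lem:hide} is a finite version of the known argument that VC density controls alternation along indiscernible sequences \citep{kou2013,guingona2014}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Social choice model.} Fix $d\ge2$. An \emph{instance} consists of a set $C\subset\R^d$ of $m$ candidates and $n$ voters $v_1,\dots,v_n\in\R^d$. We write $a\prec_i b$ if $\inner{v_i}{a}<\inner{v_i}{b}$. Voters have no ties on $C$ and report all their comparisons. We write $a\ll b$ if $a\prec_i b$ for all $i$, and call this pair \emph{unanimous}. A reward function $f$ \emph{reverses} it if $f(a)>f(b)$.

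\paragraph{Loss-based voting rules.} Given a loss $\ell:\R\to\R$ and a class $\F$ of functions $\R^d\to\R$, the rule minimizes
\[
\Loss(f):=\frac1n\sum_{i=1}^n\ \sum_{a,b\in C:\ a\prec_i b}\ell\bigl(f(a)-f(b)\bigr)
\]
over $\F$. The Bradley--Terry loss is $\ell(x)=\log(1+e^x)$. For convex $\ell$, we write $\ell'_-$ and $\ell'_+$ for the one-sided derivatives and $\partial\ell$ for the subdifferential.

\paragraph{Axioms.} A reward $f$ satisfies \emph{PO} if $f(a)<f(b)$ whenever $a\ll b$. If the strict majority relation is a linear order on $C$, it is called the PMC ordering, and $f$ satisfies \emph{PMC} if it induces this order. The rule \emph{fails} an axiom if, on some instance, every $f\in\F$ with $\Loss(f)\le\inf_\F\Loss+1$ violates it. We mostly prove something stronger.

\begin{definition}[Refutation]
An instance \emph{refutes} $\F$ with \emph{witness} $f^*\in\F$ if it has a PMC ordering and every $f\in\F$ with $\Loss(f)\le\Loss(f^*)+1$ reverses a unanimous pair.
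\end{definition}

Such an instance shows that the rule fails PO and PMC. It also refutes every subclass of $\F$ that contains $f^*$.

\paragraph{Size of a reward class.} A \emph{query} is a triple $(a,b,t)\in\R^d\times\R^d\times\R$. The \emph{answer} of $f$ is $1$ if $f(b)-f(a)>t$, and $0$ otherwise.

\begin{definition}[Density]
Let $p\ge1$ be an integer. The class $\F$ has \emph{density at most $p$} if there is a constant $K$ such that, for every $q\ge1$, the functions in $\F$ give at most $Kq^p$ different answer vectors to any list of $q$ queries.
\end{definition}

By the Sauer--Shelah lemma, this holds if the functions $(a,b)\mapsto f(b)-f(a)$ form a class of pseudo-dimension at most $p$.

\paragraph{Architectures.} An \emph{architecture} with $P\ge1$ parameters is a family $(f_\theta)_{\theta\in\R^P}$ such that $(\theta,x)\mapsto f_\theta(x)$ is definable in an o-minimal expansion of the real field. This covers every fixed finite computation built from arithmetic, comparisons, roots, $\exp$, $\log$ and the Gaussian error function \citep{wilkie1996,speissegger1999}. In particular, it covers MLPs with ReLU, sigmoid, tanh or GELU activations, and transformers with softmax attention and layer normalization; see also \citet{kratsios2026}. For a transformer, a candidate $x\in\R^d$ is its input, a sequence of real vectors of fixed length. We use definability only through two facts.

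\begin{fact}[{\citealp[Theorem~1.1]{adhms2016}}]\label{fact:density}
The sets in a definable family indexed by $\R^P$ cut out $O(q^P)$ subsets of any $q$-element set. Hence an architecture with $P$ parameters has density at most $P$.
\end{fact}

\begin{fact}[{$C^1$ cell decomposition; \citealp[Chapters~3 and~7]{vdd1998}}]\label{fact:cells}
For an architecture on $\R^2$ there is a constant $K$ such that, for every $\theta$, the plane has a partition into at most $K$ pieces. Each piece is a point, a vertical interval, the graph of a continuous function on an interval, or a connected open set on which $f_\theta$ is $C^1$.
\end{fact}

\paragraph{Ramps.} To be refuted, a class must contain a function that can serve as a witness. We need only a weak substitute for the linear function $-x-y$.

\begin{definition}[Ramp]
A function $f$ has a \emph{ramp of height $R$} if there are an injective affine map $\iota:\R^2\to\R^d$, a constant $c$, and a function $Y:[0,1]\times[0,R]\to\R$ that is strictly decreasing in each argument and continuous in the first, such that $f(\iota(x,Y(x,t)))=c+t$ for all $x$ and $t$.
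\end{definition}

A \emph{ridge function} has the form $f(x)=\phi(\inner{w}{x})$ with $w\ne0$ and $\phi$ continuous. Its \emph{oscillation} is $\sup\phi-\inf\phi$.

\begin{lemma}[\deferred]\label{lem:ramp}
\textup{(a)} A ridge function of oscillation greater than $R$ can be written as $\phi(\inner{w}{x})$, where $\phi(\sigma(t))=c+t$ for a constant $c$ and a strictly increasing $\sigma:[0,R]\to\R$. It has a ramp of height $R$.

\textup{(b)} If the restriction of $f$ to an affine plane is $C^1$ near a point at which its gradient is nonzero, then $f$ has a ramp of some positive height.
\end{lemma}

\section{Hiding Comparisons from a Reward Class}\label{sec:hide}

The known counterexamples place a near-duplicate beside one candidate and argue by continuity. With unbounded weights, a network might spend a few neurons on separating that pair, however close it is. We therefore set many traps and show that a class of density $p$ can escape only $p$ of them.

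As a warm-up, consider three voters with the rankings
\[
z_1\prec z_2\prec z_3\prec z_0,\qquad z_2\prec z_3\prec z_0\prec z_1,\qquad z_3\prec z_0\prec z_1\prec z_2 .
\]
A majority prefers $z_j$ to $z_{j-1}$ for $j=1,2,3$, yet $z_3\ll z_0$. Put copies of these four points at many positions, and include just one pair from each copy in the instance. An unrestricted reward can side with the majority on all these pairs. A reward that treats a group of copies alike cannot: it must oppose the majority on one kind of pair throughout the group, or reverse the unanimous pair. If the disputed pairs are repeated often enough, the reversal is cheaper.

The following lemma chooses the groups so that \emph{every} function in the class treats most of them in this uniform way. For sets of integers, $U<U'$ means $\max U<\min U'$.

\begin{lemma}\label{lem:hide}
Let $\F$ have density at most $p$, and let $N,J,s\ge1$. There is an integer $Q$ with the following property. Suppose that each position $u\in[Q]$ carries a list of $J$ queries. Then there are sets $U_1<\dots<U_N$ of $s$ positions each such that, for every $f\in\F$, the answer vector of $f$ is constant on all but at most $p$ of the sets $U_i$.
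\end{lemma}

\begin{proof}
Let $K$ be the constant in the definition of density, and choose $D$ with $KD^p<2^D$. Choose $M\ge D$ so large that
\begin{equation}\label{eq:union}
K(JNMs)^p\cdot 2^N\Bigl(\frac{2DJ}{M}\Bigr)^{p+1}<1 .
\end{equation}
Take any $D$ positions in increasing order and any $j\in[J]$. Some word in $\{0,1\}^D$ is not the sequence of answers of any $f\in\F$ to the $j$-th queries at these positions. Color the $D$-set by one such word for each $j$. This uses at most $2^{DJ}$ colors. By Ramsey's theorem, if $Q$ is large enough, there is a set $X$ of $NMs$ positions whose $D$-subsets all have the same color.

An alternating binary sequence of length $2D$ contains every word of length $D$ as a subsequence. So, for each $f$ and $j$, the answer to the $j$-th query changes fewer than $2D$ times along $X$. The whole answer vector of $f$ thus changes fewer than $2DJ$ times.

Cut $X$ into $N$ consecutive parts, and cut each part into $M$ consecutive blocks of size $s$. Let $U_i$ be a uniformly random block of the $i$-th part, independently for each $i$. For a fixed $f$, the answer vector is nonconstant on $U_i$ with probability at most $2DJ/M$. Hence it is nonconstant on more than $p$ of the sets with probability at most $2^N(2DJ/M)^{p+1}$. This event depends on $f$ only through its answers to the $JNMs$ queries carried by $X$. By \eqref{eq:union} and a union bound, some choice of blocks avoids the event for all $f$.
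\end{proof}

We say that $f$ is \emph{steady} on $U_i$ if its answer vector is constant there. The constant $K$ affects $Q$ but not the number of exceptions. This is why our instances will be small.

\section{Beyond One Hidden Layer}\label{sec:main}

We first prove an impossibility result for classes of finite density. In Section~\ref{sec:arch} we apply it to architectures.

\subsection{Reward Classes of Finite Density}

\begin{theorem}\label{thm:main}
Let $\ell$ be strictly convex and lower bounded with $\ell'_-(0)>0$. Let $\alpha\in(1/2,1)$ be rational with $\alpha\ell'_-(0)>(1-\alpha)\ell'_+(0)$. There is $R>0$, depending only on $\ell$ and $\alpha$, such that the following holds. If $\F$ has density at most $p$ and $f^*\in\F$ has a ramp of height $R$, then some instance refutes $\F$ with witness $f^*$. Its candidates lie in a plane, and its voters have two directions, with weights $\alpha$ and $1-\alpha$. Moreover:
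\begin{enumerate}
\item[\textup{(a)}] The number of candidates depends only on $\ell$, $\alpha$ and $p$. It is $O_{\ell,\alpha}(p)$ if $\ell$ is strongly convex on bounded intervals.
\item[\textup{(b)}] If $\ell$ is differentiable at $0$, then $\alpha=2/3$ is allowed, so three voters suffice. In this case, any prescribed $R>0$ works for all $\alpha$ close enough to $1/2$.
\end{enumerate}
\end{theorem}

The condition in (a) holds whenever $\ell''$ is continuous and positive. Examples are the Bradley--Terry loss, $e^x$ and $(1+x)^2$.

\subsubsection{Proof of Theorem~\ref{thm:main}}

We start from two exactly opposite rankings and compute their optimal rewards. We then modify the rankings in $N$ places, called cells, and position the candidates so that $f^*$ realizes these rewards. Finally, we show that a function in $\F$ that reverses no unanimous pair must be far from these rewards in most cells.

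\paragraph{Optimal rewards for opposite rankings.} Let $h(x):=\alpha\ell(x)+(1-\alpha)\ell(-x)$. A pair on which only the first group of voters prefers $b$ to $a$ contributes $h(f(a)-f(b))$ to the total loss. The function $h$ is strictly convex, and $h(x)\to\infty$ as $|x|\to\infty$. By the choice of $\alpha$ we have $h'_-(0)>0$, so its minimizer is $-\Delta$ for some $\Delta>0$. Minimizing $\sum_{i<j}h(r_i-r_j)$ gives the following.

\begin{claim}[\deferred]\label{clm:ladder}
There is $R>0$ such that, for every $q\ge2$, there are numbers $0=r_1\le\dots\le r_q$ with $\Delta\le r_q\le R$ and subgradients $g_{ij}\in\partial h(r_i-r_j)$, for $i<j$, that satisfy
\begin{equation}\label{eq:balance}
\sum_{j>i}g_{ij}=\sum_{j<i}g_{ji}\qquad\text{for all }i\in[q].
\end{equation}
If $\ell$ is differentiable at $0$, any prescribed $R>0$ works for all $\alpha$ close enough to $1/2$.
\end{claim}

Fix this $R$. For $t\in(0,1]$, define
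\[
\omega(t):=\inf_{x\in[-R-1,\,0]}\bigl(h'_-(x+t)-h'_+(x)\bigr).
\]
Set $\omega(0):=0$, and $\omega(t):=\omega(1)$ for $t>1$. The function $\omega$ is nondecreasing. It is positive for $t>0$ by strict convexity, since each interval $(x,x+t)$ contains two consecutive multiples of $t/3$ and only finitely many such pairs occur. Put $\kappa:=1/(2h'_+(0)+\omega(1))$.

\begin{claim}[\deferred]\label{clm:spread}
Every open interval of length $\gamma\le1$ inside $[0,\Delta]$ contains $r_j$ for at least $\kappa\,\omega(\gamma)q-2$ indices $j$.
\end{claim}

\paragraph{Choice of constants.} Let $\Lambda$ be a Lipschitz constant of $\ell$, and hence of $h$, on $[-R-1,R+1]$. Define
\[
N:=\bigl\lceil\max\{2p,\ 4,\ 32\Lambda/\omega(1)\}\bigr\rceil,\qquad
\gamma:=\frac{\min\{\Delta,1\}}{6N},\qquad
\beta:=\omega(\gamma/8).
\]
Choose $\tau\in(0,2]$ with $\omega(\tau/2)\ge32\Lambda/N$; the value $\tau=2$ always qualifies. Then choose an even number $m=2q\ge8$ with
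\begin{equation}\label{eq:m}
m\beta\ge\max\{8/\kappa,\ 128\Lambda\}
\qquad\text{and}\qquad
\frac{\kappa N\gamma\beta^2}{512}\,m^2-\Lambda(\gamma+4\tau)\,m>1 .
\end{equation}
Every large enough $m$ satisfies these conditions.

If $\ell$ is strongly convex on bounded intervals, then $\omega(t)\ge\mu t$ on $(0,1]$ for some $\mu>0$, and we can take $\tau=\min\{2,64\Lambda/(\mu N)\}$. Then $N\gamma$ is constant, $\beta=\Omega(1/N)$ and $\gamma+4\tau=O(1/N)$. So \eqref{eq:m} holds once $m/N$ exceeds a constant depending on $\ell$ and $\alpha$. This gives part (a). Part (b) follows from Claim~\ref{clm:ladder}.

\paragraph{Cells and rankings.} The candidates are $1,\dots,m$; their positions will be fixed later. Candidates $2j-1$ and $2j$ are \emph{twins}, with the common \emph{target} $\rho_{2j-1}=\rho_{2j}:=r_j$. Put $k:=\kappa\beta m/2\ge4$. By Claim~\ref{clm:spread}, every open interval of length $\gamma$ inside $[0,\Delta]$ contains the targets of at least $2k-4\ge k$ candidates.

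The interval $[0,\Delta]$ contains $2N$ disjoint open intervals of length $3\gamma$. Choose $N$ of them that each contain the targets of at most $m/N$ candidates. The candidates with targets in one chosen interval form a \emph{cell}. Candidate $1$ lies in no cell.

In each cell, fix a target value in the open middle third of the interval, and call it the \emph{level} of the cell. Let $a$ and $b$ be the first and last candidates with this target. They are the \emph{pivots} of the cell, and $a<b$ because of the twins. The members of the cell before $a$ form its \emph{lower wing}, and those after $b$ form its \emph{upper wing}. There are two weighted voters:
\begin{itemize}
\item Voter $v_1$, of weight $\alpha$, ranks $1\prec2\prec\dots\prec m$, except that in each cell $a$ is moved to just before the lower wing and $b$ to just after the upper wing.
\item Voter $v_2$, of weight $1-\alpha$, ranks $m\prec\dots\prec2\prec1$.
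\end{itemize}
The ranking of $v_1$ is the PMC ordering. The unanimous pairs are exactly
\begin{equation}\label{eq:unanimous}
a\ll i\ \text{ for $i$ in the lower wing},\qquad j\ll b\ \text{ for $j$ in the upper wing},
\end{equation}
over all cells. Every other pair $i<j$ contributes $h(f_i-f_j)$ to the loss, where $f_i$ is the reward of candidate $i$.

\paragraph{The cost of missing the targets.} Call a pair \emph{exceptional} if it is unanimous or a pair of twins. Let $\deg(i)$ be the number of exceptional pairs that contain $i$. It is at most $m/N$ for a pivot and at most $2$ for any other candidate. In both cases $\deg(i)\le m/4$.

\begin{claim}\label{clm:cost}
For a reward vector $f\in\R^m$, let $e_i:=f_i-\rho_i-c$, where $c$ is a median of the numbers $f_i-\rho_i$. Then
\begin{equation}\label{eq:cost}
\Loss(f)-\Loss(\rho)\ \ge\ \sum_{i=1}^m|e_i|\Bigl(\frac m{16}\,\omega\bigl(|e_i|/2\bigr)-2\Lambda\deg(i)\Bigr).
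\end{equation}
\end{claim}

\begin{proof}
For $i<j$, let $\hat g_{ij}:=0$ if $i$ and $j$ are twins, and $\hat g_{ij}:=g_{\lceil i/2\rceil,\lceil j/2\rceil}$ otherwise. By \eqref{eq:balance}, $\sum_{i<j}\hat g_{ij}(e_i-e_j)=0$. Put $\Phi(z):=\frac z2\,\omega(z/2)$, which is nondecreasing on $[0,\infty)$.

Let $x\in[-R,0]$, $g\in\partial h(x)$ and $z>0$. The slopes of $h$ are at least $g$ on $[x,x+z/2]$, and at least $g+\omega(z/2)$ on $[x+z/2,x+z]$. Together with the symmetric bounds to the left of $x$, this gives
\[
h(x+z)-h(x)\ge gz+\Phi(|z|)\qquad\text{for all }z\in\R .
\]
So, in passing from $\rho$ to $f$, the contribution of a non-exceptional pair grows by at least $\hat g_{ij}(e_i-e_j)+\Phi(|e_i-e_j|)$. By convexity, the contribution of an exceptional pair grows by at least
\[
-\Lambda|e_i-e_j|\ \ge\ \hat g_{ij}(e_i-e_j)-2\Lambda(|e_i|+|e_j|).
\]
Summing over all pairs, we obtain
\[
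\Loss(f)-\Loss(\rho)\ge\sum_{\text{non-exceptional }i<j}\Phi(|e_i-e_j|)-2\Lambda\sum_i\deg(i)|e_i| .
\]
If $e_i\ne0$, then at least $m/2$ indices $j$ have $e_ie_j\le0$, and hence $|e_i-e_j|\ge|e_i|$. At least $m/4$ of them form a non-exceptional pair with $i$. Each pair is counted at most twice, so the first sum is at least $\frac m8\sum_i\Phi(|e_i|)$.
\end{proof}

\paragraph{Positioning of the candidates.} Candidate $1$ is in no unanimous pair, so $\Loss(f)$ contains the term $h(f_1-f_j)$ for every $j>1$. All other terms are bounded below. Hence there is $B$ such that
\begin{equation}\label{eq:B}
\Loss(f)\le\Loss(\rho)+1\quad\Longrightarrow\quad|f_j-f_1|\le B\ \text{ for all }j .
\end{equation}
Let $\iota$ and $Y$ describe the ramp of $f^*$, and write $\pi(x,t):=\iota(x,Y(x,t))$. Choose $v_1$ and $v_2$ so that they order the points $\iota(x,y)$ by $x$ and by $y$, respectively. Candidate $i$ will be placed at $\pi(x_i,\rho_i)$, which guarantees $\Loss(f^*)=\Loss(\rho)$. We set $x_1:=0$.

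We apply Lemma~\ref{lem:hide} with $s=2$. Write $\xi_u:=u/(Q+1)$. Position $u$ carries the queries
\[
\bigl(\pi(0,0),\ \pi(\xi_u,t),\ y\bigr),
\]
where $t$ ranges over the $N$ cell levels and $y$ over the multiples of $\gamma/2$ in $[-B,B]$. The number of queries per position does not depend on $Q$. Assign the resulting sets $U_1<\dots<U_N$ to the cells in increasing order of level. If a cell receives $\{u<u'\}$, put $x_a:=\xi_u$ and $x_b:=\xi_{u'}$ for its pivots. Choose the remaining $x_i\in(0,1)$ so that they increase strictly along the ranking of $v_1$, with each lower wing within $\varepsilon$ of its $x_a$ and each upper wing within $\varepsilon$ of its $x_b$.

It remains to check the ranking of $v_2$, that is, $Y(x_i,\rho_i)>Y(x_{i+1},\rho_{i+1})$ for all $i<m$. We always have $\rho_i\le\rho_{i+1}$, so the inequality holds whenever $x_i<x_{i+1}$. The only other cases are $i+1=a$ and $i=b$ for a pivot $a$ or $b$. In these cases $\rho_i<\rho_{i+1}$, and the wing candidate is within $\varepsilon$ of the fixed coordinate of the pivot. Since $Y$ is continuous in $x$ and strictly decreasing in $t$, the inequality holds for small enough $\varepsilon$.

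\paragraph{Every near-optimal reward reverses a pair.} Suppose that $f\in\F$ has $\Loss(f)\le\Loss(\rho)+1$ and reverses no unanimous pair. By Lemma~\ref{lem:hide}, it is steady on at least $N-p\ge N/2$ cells. Consider one of them.

We have $f_b\le f_a+\gamma/2$. Otherwise the interval $[f_a-f_1,\,f_b-f_1)$ would contain a multiple of $\gamma/2$. By \eqref{eq:B} this multiple lies in $[-B,B]$, so the corresponding query would get different answers at the two positions.

Let $i$ and $j$ have targets in the first and the last open third of the cell's interval, respectively. They lie in the lower and the upper wing, so \eqref{eq:unanimous} gives
\[
f_j\le f_b\le f_a+\gamma/2\le f_i+\gamma/2 .
\]
Since $\rho_j-\rho_i>\gamma$, we get $e_i-e_j>\gamma/2$. Thus either $e_i\ge\gamma/4$ for all such $i$, or $e_j\le-\gamma/4$ for all such $j$. Over all steady cells, at least $Nk/2$ non-pivots therefore have $|e_i|\ge\gamma/4$.

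We now bound the terms of \eqref{eq:cost}.
\begin{itemize}
\item A non-pivot with $|e_i|\ge\gamma/4$ contributes at least $\frac\gamma4\bigl(\frac{m\beta}{16}-4\Lambda\bigr)\ge\frac{m\gamma\beta}{128}$, by \eqref{eq:m}.
\item Any other non-pivot contributes at least $-\Lambda\gamma$.
\item Each of the $2N$ pivots contributes at least $0$ if $|e_i|\ge\tau$, by the choice of $\tau$, and at least $-2\Lambda\tau m/N$ otherwise.
\end{itemize}
Using $k=\kappa\beta m/2$ and \eqref{eq:m}, we conclude that
\[
\Loss(f)-\Loss(\rho)\ \ge\ \frac{Nk}2\cdot\frac{m\gamma\beta}{128}-\Lambda\gamma m-4\Lambda\tau m\ >\ 1 .
\]
This contradiction proves Theorem~\ref{thm:main}. \qed

\medskip
The slack $1$ in \eqref{eq:m} and \eqref{eq:B} can be replaced by any constant, at the price of a larger $m$. So adding a fixed nonnegative regularizer to the objective, such as weight decay, does not restore PO.

\subsection{Fixed Architectures}\label{sec:arch}

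For architectures, the failure of the axioms needs no assumption about ramps.

\begin{theorem}\label{thm:arch}
Let $\ell$ be strictly convex, lower bounded, and differentiable with $\ell'(0)>0$. Let $(f_\theta)$ be any architecture on $\R^d$, let $\Theta$ be any nonempty set of parameters, and let $\F=\{f_\theta:\theta\in\Theta\}$. Then the loss-based rule over $\F$ fails PO and PMC. If $\F$ contains a continuous nonconstant function, then $\F$ contains a function with a ramp of positive height, and some instance refutes $\F$.
\end{theorem}

\begin{proof}
If $\F$ contains a continuous nonconstant function, choose an affine plane on which that function is nonconstant. Otherwise choose any plane. Identify the plane with $\R^2$ and apply Fact~\ref{fact:cells} to the restricted architecture.

Suppose first that some $f\in\F$ has a nonzero gradient at a point of one of its open pieces. By Lemma~\ref{lem:ramp}(b), it has a ramp of positive height. By Fact~\ref{fact:density} and Theorem~\ref{thm:main}(b), with $\alpha$ close enough to $1/2$, some instance refutes $\F$.

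Otherwise every $f\in\F$ is constant on each of its open pieces. These pieces have a dense union, so a continuous $f\in\F$ takes finitely many values on the plane and is constant there. By our choice of plane, $\F$ then contains no continuous nonconstant function. Take the grid $[K+1]^2$ as the set of candidates, and take one voter who has no ties on it. For each $f\in\F$, some piece contains more than $K+1$ grid points, and such a piece must be open. So every $f\in\F$ ties a unanimous pair, which violates PO and PMC.
\end{proof}

The number of voters in Theorem~\ref{thm:arch} may depend on $\F$. In the setting of the conjecture, three are enough.

\begin{corollary}\label{cor:nets}
Let $\ell$ be as in Theorem~\ref{thm:arch}. Each of the following classes, with $P$ parameters restricted to $[-W,W]$, is refuted by an instance with three voters and candidates in a plane.
\begin{enumerate}
\item[\textup{(a)}] ReLU MLPs of any depth and any widths, for every $0<W\le\infty$.
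\item[\textup{(b)}] Any architecture that ends in a linear layer and can compute a continuous nonconstant function, for every large enough $W\le\infty$. This includes transformers with a linear reward head.
\end{enumerate}
If $\ell$ is strongly convex on bounded intervals, the instance has $O_\ell(P)$ candidates.
\end{corollary}

\begin{proof}
We apply Fact~\ref{fact:density} and Theorem~\ref{thm:main} with $\alpha=2/3$, so we only need a ramp of height $R$. In (a), using one neuron per layer, the class contains $c\max\{0,-x_1-x_2\}$ for some $c>0$. This ridge function has infinite oscillation, and Lemma~\ref{lem:ramp}(a) applies. In (b), Theorem~\ref{thm:arch} provides a parameter vector whose function has a ramp of positive height. Scaling the last layer makes the height at least $R$. The resulting parameters lie in $[-W,W]$ for every large enough $W$.
\end{proof}

\section{Beyond Strictly Convex Losses}\label{sec:monotone}

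For nondecreasing losses, the warm-up of Section~\ref{sec:hide} leads to a proof that does not need strict convexity. Let $\ell$ be nondecreasing and lower bounded with $\inf\ell<\ell(0)$. If $n-1$ of $n$ voters prefer $b$ to $a$, the pair contributes $H(f(b)-f(a))$ to the loss, where
\[
H(t):=\tfrac{n-1}n\,\ell(-t)+\tfrac1n\,\ell(t).
\]
Write $H_0:=\inf H$. Call $n\ge3$ \emph{decisive} if $\inf_{t\le0}H(t)>H_0$.

Every large $n$ is decisive. Indeed, as $n\to\infty$, we have $\inf_{t\le0}H(t)\to\ell(0)$, while $H(t)\to\ell(-t)<\ell(0)$ for a suitable fixed $t>0$. Already $n=3$ is decisive if $\ell$ is convex and differentiable at $0$, since then $H'(0)<0$. This includes the hinge loss $\max\{0,1+x\}$. It is also decisive if $\ell(t)+\ell(-t)$ is constant, since then $H(t)-\ell(-t)/3$ is constant. This includes the sigmoid loss and the $0$--$1$ loss with ties counted as $1/2$.

\begin{theorem}\label{thm:monotone}
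Let $\ell$ be nondecreasing and lower bounded with $\inf\ell<\ell(0)$, and let $n$ be decisive. Suppose that $\ell$ is convex or that $d\ge n+1$. If $\F$ has density at most $p$ and contains ridge functions of arbitrarily large oscillation, then $\F$ is refuted by an instance with $n$ voters and $O_{\ell,n}(p)$ candidates.
\end{theorem}

In particular, the theorem applies to all the classes in Corollary~\ref{cor:nets}(a).

\subsection{Proof of Theorem~\ref{thm:monotone}}

Adding a constant to $\ell$, we may assume that $\inf\ell=0$.

\paragraph{Traps.} A \emph{trap} consists of a finite set $Z$ with $n$ rankings, targets $\rho:Z\to[0,\infty)$, a unanimous \emph{test pair} $a_0\ll b_0$, and \emph{probe pairs} $(a_j,b_j)$, $j\in[g]$, on each of which exactly $n-1$ voters prefer $b_j$. It comes with a number $\delta>0$ and an interval $I$ of the form $(t_-,t_+]$ or $(t_-,\infty)$, such that:
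\begin{enumerate}
\item[(T1)] $H\ge H_0+\delta$ outside $I$, and $H(\rho(b_j)-\rho(a_j))\le H_0+\delta/(8g)$ for all $j\in[g]$.
\item[(T2)] Every $f:Z\to\R$ with $f(b_j)-f(a_j)\in I$ for all $j\in[g]$ reverses the test pair.
\end{enumerate}

If $d\ge n+1$, we use the \emph{cyclic trap}, a form of Condorcet's paradox. Let $Z=\{z_0,\dots,z_n\}$, and let voter $i$ rank $z_i\prec\dots\prec z_n\prec z_0\prec\dots\prec z_{i-1}$. The probes are $(z_{j-1},z_j)$ for $j\in[n]$, and the test pair is $z_n\ll z_0$. Take $I=(0,\infty)$ and $\delta=\inf_{t\le0}H(t)-H_0$. Set $\rho(z_j)=jt^*$, where $t^*>0$ satisfies $H(t^*)\le H_0+\delta/(8n)$. Both conditions are immediate.

Otherwise $\ell$ is convex, and we use the \emph{convex trap}, a variant of the near-duplicate construction of \citet{ge2024}. Now $H$ is convex and tends to infinity in both directions. Since $n$ is decisive, all its minimizers lie in an interval $(t_-,t_+)$ with $0<t_-<t_+<\infty$. Let $t^*$ be a minimizer. Take $I=(t_-,t_+]$ and $\delta=\min\{H(t_-),H(t_+)\}-H_0$, and choose an integer $L$ with $Lt_->t_+$. Let $Z=\{z',z_0,\dots,z_L\}$, with $\rho(z_j)=jt^*$ and $\rho(z')=(L-1)t^*$. The first $n-1$ voters and the last voter rank, respectively,
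\[
z'\prec z_0\prec\dots\prec z_L\qquad\text{and}\qquad z_L\prec z'\prec z_{L-1}\prec\dots\prec z_0 .
\]
The probes are $(z',z_L)$ and $(z_{j-1},z_j)$ for $j\in[L]$. The test pair is $z'\ll z_0$. Condition (T1) holds by convexity. Condition (T2) holds because its hypothesis gives $f(z')-f(z_0)>Lt_--t_+>0$.

\paragraph{Choice of constants.} Let $\ell_0:=\ell(\rho(a_0)-\rho(b_0))$, and choose an integer $k$ with $\frac34k\delta-2\ell_0\ge3$. Put $N:=2p$, $s:=gk+1$ and $m:=2Ns$. Then $m=O_{\ell,n}(p)$. Choose $\Gamma>0$ with $m^2\ell(-\Gamma)\le1$. Let $J=g$ for the cyclic trap and $J=2g$ for the convex trap, and let $Q$ be given by Lemma~\ref{lem:hide}.

\paragraph{Positioning of the candidates.} For $u\in[Q]$ and $z\in Z$, define $t(u,z):=u(\Gamma+\max\rho)+\rho(z)$. By Lemma~\ref{lem:ramp}(a), some $f^*=\phi(\inner{w}{\cdot})\in\F$ satisfies $\phi(\sigma(t))=c+t$ at all these values, with $\sigma$ strictly increasing. We define a point $z(u)\in\R^d$ for each $z$ and $u$. Let $\rk_i(z)\in[|Z|]$ be the rank of $z$ for voter $i$, counted from the bottom.
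\begin{itemize}
\item For the cyclic trap, choose linear coordinates in which $\inner{w}{x}=x_{n+1}$, and let voter $i$ order points by $x_i$. Give $z(u)$ the coordinates $x_i=u|Z|+\rk_i(z)$ for $i\le n$, and $x_{n+1}=\sigma(t(u,z))$.
\item For the convex trap, choose linear coordinates in which $\inner{w}{x}=x_1-x_2$. Let the first $n-1$ voters order points by $x_1$, and the last voter by $x_2$. Give $z(u)$ the coordinates $x_1=uB+\varepsilon\rk_1(z)$ and $x_2=x_1-\sigma(t(u,z))$, where $\varepsilon>0$ is small and $B$ is large.
\end{itemize}
All other coordinates are zero. In both cases the voters rank each copy of $Z$ as prescribed, and $f^*(z(u))=c+t(u,z)$. If $u<u'$, then every voter prefers each point of copy $u'$ to each point of copy $u$, and $f^*$ is larger there by at least $\Gamma$.

Position $u$ carries the queries $(a_j(u),b_j(u),t)$, for $j\in[g]$ and each finite endpoint $t$ of $I$. Lemma~\ref{lem:hide} gives sets $U_1<\dots<U_N$. From each position in these sets we take one pair of points as candidates. In each $U_i$, every probe pair is taken at $k$ positions, and the test pair is taken at the remaining position. The majority relation on these $m$ candidates is a linear order.

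\paragraph{Comparing the losses.} By (T1) and the choice of $\Gamma$,
\[
\Loss(f^*)\le NgkH_0+N(k\delta/8+\ell_0)+1 .
\]
Suppose that $f\in\F$ reverses no unanimous pair. It is steady on at least $p$ of the sets $U_i$. Fix one of them, and apply (T2) to the full copy of $Z$ at the position of its test pair. Some probe $j$ has a reward difference outside $I$ in this copy. By steadiness, the same holds at the $k$ positions of $U_i$ where probe $j$ belongs to the instance. Each of these pairs costs at least $H_0+\delta$. Every other probe pair costs at least $H_0$, and all remaining terms are nonnegative. Hence $\Loss(f)\ge NgkH_0+pk\delta$, and
\[
\Loss(f)-\Loss(f^*)\ge p\bigl(\tfrac34k\delta-2\ell_0\bigr)-1\ge2 .
\]
So the instance refutes $\F$ with witness $f^*$. \qed

\section{Recovering Pareto Optimality with Enough Parameters}\label{sec:tight}

We now show that the linear bounds cannot be improved in general. For unrestricted rewards and the Bradley--Terry loss, the next statement follows from the connection with the Borda rule; see also \citet{noothigattu2020}. We include the standard exchange argument.

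\begin{lemma}\label{lem:swap}
Suppose that $\psi(x):=\ell(x)-\ell(-x)$ is nondecreasing, as it is for every nondecreasing loss and for $(1+x)^2$. If the set of reward vectors that $\F$ realizes on $C$ is closed under permutations of $C$, then no instance with candidates $C$ refutes $\F$. If $\F$ realizes all reward vectors on $C$, and $\ell$ is differentiable with $\ell'(0)>0$, then every minimizer satisfies PO.
\end{lemma}

\begin{proof}
Let $a\ll b$ with $f(a)>f(b)$, and swap the two rewards. The contribution of this pair drops by $\psi(f(a)-f(b))\ge0$. For a voter $i$ and a candidate $c$ with $a\prec_i c\prec_i b$, the two terms that compare $c$ with $a$ and $b$ drop in total by $\psi(f(a)-f(c))-\psi(f(b)-f(c))\ge0$. The sum of all other terms is unchanged. Each swap strictly increases $\sum_c\rk_1(c)f(c)$. So, starting from any proposed witness, finitely many swaps remove all reversals without increasing the loss.

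Under the additional hypotheses, $\psi(x)>0$ for $x>0$, so a minimizer has no reversal. If $a\ll b$ and $f(a)=f(b)$, then
\[
\frac{\partial\Loss}{\partial f(a)}-\frac{\partial\Loss}{\partial f(b)}
=2\ell'(0)+\frac1n\sum_{i=1}^n\ \sum_{c:\,a\prec_i c\prec_i b}\psi'\bigl(f(a)-f(c)\bigr)>0,
\]
so $f$ is not a minimizer.
\end{proof}

\begin{corollary}\label{cor:tight}
For the Bradley--Terry, exponential and squared losses, consider ReLU MLPs on $\R^d$ with unbounded parameters. The least number of candidates in a refuting instance is $\Theta(w)$ for one hidden layer of width $w$, and $\Theta(w^2)$ for two hidden layers of width $w$.
\end{corollary}

\begin{proof}
Restricted to the first two coordinates, the classes have $O(w)$ and $O(w^2)$ parameters. So Corollary~\ref{cor:nets} gives the upper bounds. One hidden layer realizes all reward vectors on any $w+1$ points: project the points injectively onto a line and interpolate piecewise linearly. Two hidden layers fit arbitrary labels in $[-1,1]$ on any $4\lfloor w/4\rfloor^2$ distinct points \citep[Theorem~3.1]{yun2019}, and hence arbitrary labels after scaling. Lemma~\ref{lem:swap} gives the lower bounds.
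\end{proof}

Lemma~\ref{lem:swap} also shows that some hypothesis on the witness is necessary in Theorems~\ref{thm:main} and~\ref{thm:monotone}. The functions that are nonzero at no more than $k$ points form an architecture, and their reward vectors are closed under permutations. No instance refutes this class under the Bradley--Terry loss. It fails PO only through ties, as in the second case of the proof of Theorem~\ref{thm:arch}.

\section{Discussion and Future Directions}

The violations found by \citet{ge2024} and \citet{hk2026} are not caused by shallow models or bounded weights. They occur for every fixed architecture. For ReLU networks and the usual losses, a worst-case guarantee on $m$ candidates needs $\Omega(m)$ parameters, and on a plane $O(m)$ parameters suffice. A model much smaller than its candidate set must therefore obtain PO in another way, for example from a different rule or from control over the comparison data.

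Some cases remain open. For strictly convex losses that are neither nondecreasing nor strongly convex on bounded intervals, we prove failure but not a linear bound. We do not treat convex losses that are neither monotone nor strictly convex. We also do not know whether three voters always suffice in Theorem~\ref{thm:arch}, including for classes whose rewards have a very small range.

Finally, like the earlier counterexamples, ours place candidates freely in a real embedding space. They do not address transformers whose inputs are restricted to a finite vocabulary. Our positions come from Ramsey's theorem and may require very high precision. It would be useful to know how many candidates are needed when the embeddings are bounded and well separated, or are drawn at random.

\appendix

\section{Missing Proofs from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:ramp}]
(a) After replacing $w$ by $-w$ and reflecting $\phi$ if necessary, there are $s_0<s_1$ with $\phi(s_1)\ge\phi(s_0)+R$. Let $c:=\phi(s_0)$, and let $\sigma(t)$ be the least $s\ge s_0$ with $\phi(s)=c+t$. By the intermediate value theorem, $\sigma$ is well defined and strictly increasing on $[0,R]$. Since $d\ge2$, there is an injective linear map $\iota$ with $\inner{w}{\iota(x,y)}=-x-y$. Then $Y(x,t):=-x-\sigma(t)$ defines a ramp.

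(b) Choose affine coordinates on the plane, centered at the given point, in which both partial derivatives $f_x$ and $f_y$ are negative there. By the implicit function theorem, the equation $f(x,Y(x,t))=f(0,0)+t$ has a $C^1$ solution for small $|x|$ and $|t|$. It satisfies $Y_x=-f_x/f_y<0$ and $Y_t=1/f_y<0$. Rescaling the $x$-coordinate gives a ramp.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:main}}

Throughout this section, $A:=h'_+(0)>0$.

\begin{proof}[Proof of Claim~\ref{clm:ladder}]
The function $G(r):=\sum_{i<j}h(r_i-r_j)$ is invariant under adding a constant to all coordinates, and it is coercive on $\{r_1=0\}$. Let $r$ be a minimizer with $r_1=0$. Suppose that $r_i>r_{i+1}$, and replace both values by their average. The term for this pair strictly decreases, because $h$ is strictly increasing on $[0,\infty)$. By convexity, the sum of the other terms does not increase. This is impossible, so $r$ is nondecreasing.

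The sum rule for subdifferentials, applied to $0\in\partial G(r)$, gives subgradients that satisfy \eqref{eq:balance}. All of them are at most $A$, since $r_i-r_j\le0$ for $i<j$. For $i=1$, equation \eqref{eq:balance} reads $\sum_{j>1}g_{1j}=0$. So some $g_{1j}$ is nonpositive, which forces $r_j\ge\Delta$. Hence $r_q\ge\Delta$.

For the upper bound, fix $t>0$ with $b:=-h'_+(-t)>0$; any $t>\Delta$ qualifies. Put $\lambda:=b/(A+b)$. If $r_j\ge t$, then $g_{1j}\le-b$. Since the $g_{1j}$ sum to zero and are at most $A$, at least $\lambda(q-1)$ indices $j>1$ have $r_j<t$. Including $j=1$, at least $\lambda q$ indices do. In the same way, \eqref{eq:balance} for $i=q$ shows that at least $\lambda q$ indices have $r_j>r_q-t$.

If $r_q>2t+\Delta$, these two sets of indices are disjoint, and each pair between them contributes at least $h(2t-r_q)$ to $G$. Then $G(r)\le G(0)$ implies
\[
\lambda^2q^2\bigl(h(2t-r_q)-h(-\Delta)\bigr)\le\tbinom q2\bigl(h(0)-h(-\Delta)\bigr).
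\]
Since $h$ is coercive, $r_q$ is bounded independently of $q$.

Finally, let $\ell$ be differentiable at $0$, let $R>0$ be prescribed, and take $t=R/2$. As $\alpha\to1/2$,
\[
A=(2\alpha-1)\ell'(0)\to0
\qquad\text{and}\qquad
b\to\tfrac12\bigl(\ell'_-(t)-\ell'_+(-t)\bigr)>0 .
\]
So $\lambda>1/2$ for $\alpha$ close enough to $1/2$. The two sets of indices then intersect, which gives $r_q<2t=R$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:spread}]
Let the interval be $(y,y+\gamma)$. Let $i$ be the last index with $r_i\le y$, and let $i'$ be the first index with $r_{i'}\ge y+\gamma$. Both exist because $r_1=0$ and $r_q\ge\Delta$. Put $\nu:=i'-i$, so that the interval contains $r_j$ for exactly $\nu-1$ indices. As in \citet{hk2026}, we compare two optimality conditions. Subtracting \eqref{eq:balance} for $i$ from \eqref{eq:balance} for $i'$ gives
\[
\sum_{j>i'}(g_{i'j}-g_{ij})+\sum_{j<i}(g_{ji}-g_{ji'})
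=\sum_{i\le j<i'}g_{ji'}+\sum_{i<j\le i'}g_{ij}.
\]
Each of the $q-1-\nu$ terms on the left is a subgradient of $h$ at a point of $[-R,0]$ minus a subgradient at a point of $[-R,0]$ that is smaller by at least $\gamma$. So it is at least $\omega(\gamma)$. Each of the $2\nu$ terms on the right is at most $A$. Therefore $(q-1-\nu)\,\omega(\gamma)\le2A\nu$, and
\[
\nu\ge\frac{(q-1)\,\omega(\gamma)}{2A+\omega(\gamma)}\ge\kappa\,\omega(\gamma)q-1 .\qedhere
\]
\end{proof}

\end{document}
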